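\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\renewcommand{\baselinestretch}{1.1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Sph}{\mathbb{S}^1}
\newcommand{\dd}{\,\mathrm{d}}

\title[A reflection proof of K\"onig's conjecture]{A reflection proof of K\"onig's conjecture\\ on the one-dimensional fractional\\ Bianchi--Egnell inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, valid for all $0<s<1/2$, that the best stability constant for the fractional Sobolev inequality on the line is $4s/(3+2s)$ and is not attained. This conjecture of K\"onig was recently proved by Peteranderl, Wei, and Wu for $s$ near $1/2$ and by Fang in general. By the intermediate value theorem, a conformal map distributes the critical mass of a function equally among the four quadrants of the circle. We then apply the sharp Sobolev inequality to the even reflections of the four pieces. The proof uses no minimizers, degree theory, or numerical estimates, and it treats all $s$ at once.
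\end{abstract}

\maketitle

\section{Introduction and main results}

Let $0<s<1/2$ and $p=2/(1-2s)$. By a theorem of Lieb \cite{Lieb}, the sharp fractional Sobolev inequality on the line,
\begin{equation}\label{eq:sobolevline}
 \|(-\Delta)^{s/2}f\|_{L^2(\R)}^2\geq S_s\|f\|_{L^p(\R)}^2\,,
\end{equation}
is an equality precisely on the cone
\[
 \mathcal M_s\coloneqq\{t(r^2+|x-x_0|^2)^{-1/p}:\ t,x_0\in\R,\ r>0\}\,.
\]
All functions are real-valued, and $\dot H^s(\R)$ carries the norm $\|(-\Delta)^{s/2}f\|_{L^2(\R)}$. The stability of \eqref{eq:sobolevline} is measured by
\[
 \mathcal E_s(f)\coloneqq
 \frac{\|(-\Delta)^{s/2}f\|_{L^2(\R)}^2-S_s\|f\|_{L^p(\R)}^2}{\operatorname{dist}_{\dot H^s}(f,\mathcal M_s)^2}
 \qquad\text{and}\qquad
 c_{\mathrm{BE}}(s)\coloneqq\inf_{f\notin\mathcal M_s}\mathcal E_s(f)\,.
\]
Extending the work of Bianchi and Egnell \cite{BE}, Chen, Frank, and Weth \cite{CFW} showed that
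\[
 0<c_{\mathrm{BE}}(s)\leq c_{\mathrm{loc}}(s)\coloneqq\frac{4s}{3+2s}\,.
\]

K\"onig \cite{KoenigExceptional} proved that $\mathcal E_s\geq c_{\mathrm{loc}}(s)$ near the nonzero optimizers. He conjectured that $c_{\mathrm{BE}}(s)$ equals $c_{\mathrm{loc}}(s)$ and is not attained. Peteranderl, Wei, and Wu \cite[Theorem~1.1]{PWW} confirmed this for $s_0<s<1/2$, with a computable threshold $s_0\approx1/2-e^{-10^{55}}$, and Fang \cite{Fang} then settled the whole range. The purpose of this note is to give a simpler proof.

\begin{theorem}\label{thm}
Let $0<s<1/2$. Then $\mathcal E_s(f)>c_{\mathrm{loc}}(s)$ for every $f\in\dot H^s(\R)\setminus\mathcal M_s$, and
\[
 c_{\mathrm{BE}}(s)=c_{\mathrm{loc}}(s)\,.
\]
In particular, $\mathcal E_s$ has no global minimizer.
\end{theorem}

Thus the theorem of \cite{PWW} holds with any $s_0\in(0,1/2)$. The only substantial result that we quote is \eqref{eq:sobolevline} itself, with its equality cases and its conformal invariance.

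\subsection{Related results}
In dimensions $d\geq2$ the picture is the opposite one: the best stability constant lies strictly below the local one and is attained \cite{KoenigSharp,KoenigExistence}. Explicit lower bounds for $s=1$ and $d\geq3$ are given in \cite{DEFFL}.

The proof in \cite{PWW} is indirect. It derives an Euler--Lagrange equation and uniform regularity for a hypothetical minimizer, and rules it out by perturbing from a Toeplitz determinant inequality at $s=1/2$. The constant is then identified by the compactness theorem of \cite{KoenigExistence}.

The closest earlier work is the direct proof of Fang \cite{Fang}. It applies the Sobolev inequality to four auxiliary functions, built from the antipodally even and odd parts of the given function on the circle. For $s\geq1/6$ that argument is already fairly short. The four energies are equalized by the no-retraction theorem, after an analysis in $H^s$ of degenerating conformal maps, and the $L^p$-norms are compared by a convexity property that requires $p\geq3$. For $s<1/6$ it needs a numerically tuned contraction, a second degree argument, and a table of numerical bounds.

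We also use four functions, but ours are just reflections of the given one. Their $L^p$-norms are therefore known exactly, and equalizing them is a question about four points on a circle, which the intermediate value theorem answers.

Two of our ingredients come from \cite{PWW} and are also used in \cite{Fang}: the reduction to nonnegative functions \cite[Proposition~2.3]{PWW}, and the doubling of the angle together with the comparison of the even eigenvalues \cite[Lemma~5.1]{PWW}. We prove both in the form needed here. Reflection across a hyperplane or sphere that bisects the mass was used for nonlocal functionals by Lopes and Mari\c{s} \cite{LM} and by Frank and Lieb \cite{FL}. Our energy comparison is a form of Neumann bracketing; see \cite{MN,Nazarov} for related comparisons of fractional Laplacians. Normalizing a measure by a conformal map goes back at least to Hersch \cite{Hersch}.

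\subsection{Proof strategy}
On the circle, the Sobolev inequality has the form
\[
 \|v\|_p^2\leq\sum_n\lambda(|n|)|\widehat v(n)|^2
\]
with an explicit increasing function $\lambda$. Our main observation, proved in Section~\ref{sec:3}, is that \emph{$\lambda(|n|)$ can be replaced by $\lambda(|n|/2)$ when $|v|^p$ has the same mass on the four quadrants}. A conformal map always produces this situation.

In Section~\ref{sec:4} the theorem follows by comparing coefficients. The modes $n=0,\pm2$ match exactly, and those with $|n|\geq3$ have room to spare. The modes $n=\pm1$ need a small contribution from the distance term, which Jensen's inequality supplies. These elementary facts are collected in Section~\ref{sec:2}.

\subsection*{AI declaration}
The argument and the text of this note were produced by an AI model.

\section{Preliminaries}\label{sec:2}

From now on, $s\in(0,1/2)$ is fixed and
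\[
 a\coloneqq\frac12-s=\frac1p\,,\qquad c\coloneqq c_{\mathrm{loc}}(s)=\frac{2s}{2-a}\,.
\]

\subsection{Passing to the circle}
Let $\D$ be the open unit disk in $\R^2=\mathbb C$. Points of $\Sph=\partial\D$ are written as $\omega=e^{i\theta}$, and functions on $\Sph$ are also viewed as functions of $\theta$. Norms $\|\cdot\|_q$, the inner product $\langle\cdot,\cdot\rangle$, convolutions, and Fourier coefficients all refer to $\mathrm d\mu=\mathrm d\theta/(2\pi)$. For real $\xi\geq0$ and $u\in L^2(\Sph)$, put
\[
 \lambda(\xi)\coloneqq\frac{\Gamma(\xi+1-a)\Gamma(a)}{\Gamma(\xi+a)\Gamma(1-a)}
 \qquad\text{and}\qquad
 E(u)\coloneqq\sum_{n\in\Z}\lambda(|n|)|\widehat u(n)|^2\,.
\]
Then $E(u)$ is finite exactly when $u\in H^s=H^s(\Sph)$, and
\begin{equation}\label{eq:firstvalues}
 \lambda(0)=1\,,\qquad\lambda(1)=\frac{1-a}{a}=p-1\,,\qquad
 \frac{\lambda(1)}{\lambda(2)}=\frac{1+a}{2-a}=1-c\,.
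\end{equation}
A \emph{conformal map} $\phi$ is a M\"obius automorphism of $\D$, restricted to $\Sph$. It acts on functions by $u_\phi\coloneqq|\phi'|^a\,u\circ\phi$. The Jacobians $|\phi'|$ are exactly the Poisson kernels
\begin{equation}\label{eq:poisson}
 P_z(\omega)\coloneqq\frac{1-|z|^2}{|\omega-z|^2}=\frac{\sqrt{1-|\zeta|^2}}{1-\zeta\cdot\omega}\,,
 \qquad z\in\D\,,\quad\zeta=\frac{2z}{1+|z|^2}\,.
\end{equation}
Here $\zeta$ also ranges over all of $\D$.

We use the following standard facts \cite{Lieb,Beckner}; see also \cite{CFW} and \cite[Section~2]{KoenigExceptional}. The substitution $u(\theta)=(\pi(1+x^2))^af(x)$, $x=\tan(\theta/2)$, maps $\dot H^s(\R)$ onto $H^s$, with $\|u\|_p=\|f\|_{L^p(\R)}$ and $S_sE(u)=\|(-\Delta)^{s/2}f\|_{L^2(\R)}^2$. It maps $\mathcal M_s$ onto $\mathcal M\coloneqq\{tP_z^a:t\in\R,\ z\in\D\}$. Hence, for $u\in H^s$,
\begin{equation}\label{eq:sobolev}
 E(u)\geq\|u\|_p^2\,,\qquad\text{with equality if and only if }u\in\mathcal M\,.
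\end{equation}
Moreover, $E(u_\phi)=E(u)$ and $\|u_\phi\|_p=\|u\|_p$ for every conformal map $\phi$.

As $\mathcal M$ is the conformal orbit of the constants, the squared distance from $u$ to $\mathcal M$ is $\inf_{\phi,t}E(u_\phi-t)=E(u)-B(u)$, where
\[
 B(u)\coloneqq\sup_\phi\,\langle u_\phi,1\rangle^2=\sup_{z\in\D}\,\langle u,P_z^{1-a}\rangle^2\,.
\]
For $u\notin\mathcal M$ we have $B(u)\leq\|u\|_p^2<E(u)$, and
\begin{equation}\label{eq:F}
 \mathcal E_s(f)-c=\frac{F(u)}{E(u)-B(u)}\,,\qquad\text{where}\quad
 F(u)\coloneqq(1-c)E(u)+cB(u)-\|u\|_p^2\,.
\end{equation}
Our task is to show that the conformally invariant functional $F$ is positive outside $\mathcal M$.

\subsection{The eigenvalues}
Euler's beta integral gives
\[
 \int_0^1(1-r^\xi)r^{-a}(1-r)^{\beta-1}\dd r
 =\Gamma(\beta)\left(\frac{\Gamma(1-a)}{\Gamma(1-a+\beta)}-\frac{\Gamma(\xi+1-a)}{\Gamma(\xi+1-a+\beta)}\right)
\]
for $\operatorname{Re}\beta>0$, and by analytic continuation for $\operatorname{Re}\beta>-1$, $\beta\neq0$. At $\beta=2a-1$ we have $\Gamma(\beta)<0$, so there is $C_a>0$ such that
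\begin{equation}\label{eq:levy}
 \lambda(\xi)=1+\int_0^1(1-r^\xi)\dd\nu(r)\,,\qquad
 \mathrm d\nu(r)\coloneqq C_a\,r^{-a}(1-r)^{2a-2}\dd r\,.
\end{equation}
In particular, $\lambda$ is increasing. We also need to know what is gained by halving its argument.

\begin{lemma}\label{lem:eigen}
The ratio $\lambda(n)/\lambda(n/2)$ is strictly increasing in $n\geq1$. Moreover,
\[
 (1-s)\lambda(1)>\lambda(1/2)\,.
\]
\end{lemma}

\begin{proof}
Let $h(y)\coloneqq\sinh(2sy)/\sinh y$. Gauss's integral for the digamma function gives $(\log\lambda)'(\xi)=\int_0^\infty e^{-\xi t}h(t/2)\dd t$. Integrating over $n/2<\xi<n$ and setting $y=nt/2$, we find
\[
 \log\frac{\lambda(n)}{\lambda(n/2)}=\int_0^\infty\frac{e^{-y}-e^{-2y}}{y}\,h(y/n)\dd y\,.
\]
Since $2s<1$ and $y\coth y$ is strictly increasing, $h$ is strictly decreasing. This proves the first claim. The identity $2\sinh y=(e^y-1)(1+e^{-y})$ shows that $h(y)>(e^{2sy}-1)/(e^y-1)$. Therefore
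\[
 \log\frac{\lambda(1)}{\lambda(1/2)}>\int_0^\infty\frac{e^{-2(1-s)y}-e^{-2y}}{y}\dd y=\log\frac1{1-s}\,.\qedhere
\]
\end{proof}

\subsection{Sign and the first Fourier mode}
The next lemma is a version of the sign comparison in \cite[Proposition~2.3]{PWW}.

\begin{lemma}\label{lem:sign}
If $u\in H^s$, then $|u|\in H^s$ and $F(u)\geq F(|u|)$, with strict inequality if $u$ changes sign.
\end{lemma}

\begin{proof}
For $0<r<1$, the kernel $P_r$ has Fourier coefficients $r^{|n|}$. By \eqref{eq:levy}, every $v\in L^2$ satisfies
\[
 E(v)=\|v\|_2^2+\int_0^1\bigl(\|v\|_2^2-\langle v,P_r*v\rangle\bigr)\dd\nu(r)\,.
\]
Write $u=u_+-u_-$. Since $P_r\geq(1-r)/2$ and $\int_0^1(1-r)\dd\nu=\lambda(1)-1=2s/a$, we get
\[
 \delta\coloneqq E(u)-E(|u|)=4\int_0^1\langle u_+,P_r*u_-\rangle\dd\nu(r)
 \geq\frac{4s}{a}\|u_+\|_1\|u_-\|_1\,.
\]
The right side equals $(s/a)(\langle|u|,1\rangle^2-\langle u,1\rangle^2)$. Replacing $u$ by $u_\phi$ leaves $\delta$ unchanged, so taking the supremum over $\phi$ gives $B(|u|)\leq B(u)+a\delta/s$. Hence
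\[
 F(u)-F(|u|)\geq\Bigl(1-c-\frac{ca}{s}\Bigr)\delta=\frac{1-a}{2-a}\,\delta\,.
\]
Finally, $\delta\geq0$, and $\delta>0$ if $u$ changes sign.
\end{proof}

For a nonnegative function, the center of mass suggests a good competitor in $B$.

\begin{lemma}\label{lem:jensen}
If $v\in H^s$ is nonnegative, then $B(v)\geq\widehat v(0)^2+(1-a)|\widehat v(1)|^2$.
\end{lemma}

\begin{proof}
By homogeneity, we may assume that $v\dd\mu$ is a probability measure. In \eqref{eq:poisson}, choose $\zeta=\int\omega\,v\dd\mu\in\D$, so that $|\zeta|=|\widehat v(1)|$. Jensen's inequality for the convex function $t\mapsto(1-t)^{a-1}$ gives
\[
 \langle v,P_z^{1-a}\rangle=(1-|\zeta|^2)^{(1-a)/2}\int_{\Sph}(1-\zeta\cdot\omega)^{a-1}\,v\dd\mu\geq(1-|\zeta|^2)^{(a-1)/2}\,.
\]
Thus $B(v)\geq(1-|\zeta|^2)^{a-1}\geq1+(1-a)|\zeta|^2$.
\end{proof}

\section{Comparison by reflection}\label{sec:3}

The points $1,i,-1,-i$ cut $\Sph$ into four arcs, which we call the \emph{quadrants}. A function $v$ is \emph{quartered} if $|v|^p$ has the same integral over each of them.

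\subsection{Equal masses on the quadrants}

\begin{lemma}\label{lem:quarter}
For every nonzero $u\in L^p(\Sph)$ there is a conformal map $\phi$ such that $u_\phi$ is quartered.
\end{lemma}

\begin{proof}
Let $\rho\coloneqq|u|^p/\|u\|_p^p$. We first find points $x_0,x_1,x_2,x_3$, in counterclockwise order, that cut $\Sph$ into arcs of $\rho$-mass $1/4$ and satisfy
\begin{equation}\label{eq:harmonic}
 |x_0-x_1|\,|x_2-x_3|=|x_1-x_2|\,|x_3-x_0|\,.
\end{equation}
If $\rho>0$, the mass condition determines $x_1,x_2,x_3$ as continuous functions of $x_0$. Moving $x_0$ to the initial position of $x_1$ permutes the four points cyclically, which exchanges the two sides of \eqref{eq:harmonic}. So \eqref{eq:harmonic} holds somewhere on the way. For general $\rho$, apply this to $(1-\epsilon)\rho+\epsilon$ and let $\epsilon\downarrow0$ along a sequence for which the four points converge. The limiting arcs have $\rho$-mass $1/4$, so the limiting points are distinct.

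Let $\phi$ be the conformal map sending $1,i,-1$ to $x_0,x_1,x_2$, and put $y=\phi^{-1}(x_3)$. By the invariance of cross-ratios, \eqref{eq:harmonic} becomes $|y+1|=|y-1|$. As $y\neq i$, we have $y=-i$. Thus $\phi$ maps the quadrants onto our four arcs, and a change of variables shows that $u_\phi$ is quartered.
\end{proof}

\subsection{Halving the frequencies}
For $v\in L^2(\Sph)$, define
\[
 \widetilde E(v)\coloneqq\sum_{n\in\Z}\lambda(|n|/2)|\widehat v(n)|^2\leq E(v)\,.
\]
This energy is adapted to doubling the angle:
\begin{equation}\label{eq:doubling}
 \text{if }v(\theta)=w(2\theta)\,,\quad\text{then}\quad\widetilde E(v)=E(w)\quad\text{and}\quad\|v\|_p=\|w\|_p\,.
\end{equation}

\begin{proposition}\label{prop:half}
If $v\in H^s$ is quartered, then $\widetilde E(v)\geq\|v\|_p^2$.
\end{proposition}

\begin{proof}
For $\sigma\in\{\pm1\}^2$ and a function $V$ on $\Sph$ or $\overline\D$, let $V^\sigma(x_1,x_2)\coloneqq V(\sigma_1|x_1|,\sigma_2|x_2|)$. This is the restriction of $V$ to one quadrant, extended by even reflection across both axes.

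\emph{Step 1: Reflection does not increase the average energy.}
For $b>0$ and $v\in L^2$,
\begin{equation}\label{eq:K}
 K_b(v)\coloneqq\sum_{n\in\Z}\frac{b|n|}{b+|n|}|\widehat v(n)|^2
 =\inf_V\left\{\frac1{2\pi}\int_{\D}|\nabla V|^2\dd x+b\int_{\Sph}(v-V)^2\dd\mu\right\},
\end{equation}
where $V$ ranges over the Lipschitz functions on $\overline\D$. Indeed, by Dirichlet's principle, the first term in braces is at least $\sum_n|n||\widehat V(n)|^2$, where $\widehat V(n)$ are the coefficients of $V|_{\Sph}$. Equality holds for harmonic polynomials, and minimizing in each mode gives \eqref{eq:K}.

The expression in braces for $(v,V)$ is the average of the same expressions for the four pairs $(v^\sigma,V^\sigma)$, and each $V^\sigma$ is Lipschitz. Hence $K_b(v)\geq\frac14\sum_\sigma K_b(v^\sigma)$.

Now expand $(1-r)^{2a-2}$ in \eqref{eq:levy} into its power series, whose coefficients are positive. With $b_k\coloneqq2(k+1-a)$ we have
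\[
 \int_0^1(1-r^{|n|/2})\,r^{k-a}\dd r=\frac{2}{b_k^2}\,\frac{b_k|n|}{b_k+|n|}\,.
\]
So there are $\gamma_k>0$ such that $\widetilde E=\|\cdot\|_2^2+\sum_{k\geq0}\gamma_kK_{b_k}$ on $L^2$. Since $\|v\|_2^2=\frac14\sum_\sigma\|v^\sigma\|_2^2$, it follows that
\begin{equation}\label{eq:bracketing}
 \widetilde E(v)\geq\frac14\sum_\sigma\widetilde E(v^\sigma)\,.
\end{equation}

\emph{Step 2: Applying the Sobolev inequality.}
Each $v^\sigma$ has period $\pi$ in $\theta$, and $\widetilde E(v^\sigma)$ is finite by \eqref{eq:bracketing}. Thus \eqref{eq:doubling} and \eqref{eq:sobolev} give $\widetilde E(v^\sigma)\geq\|v^\sigma\|_p^2$. Because $v$ is quartered, $\|v^\sigma\|_p=\|v\|_p$ for all $\sigma$, and the claim follows from \eqref{eq:bracketing}.
\end{proof}

\section{Completion of the proof}\label{sec:4}

\subsection{Nonattainment}
Let $u\in H^s$ be nonzero. By Lemma~\ref{lem:quarter}, we can choose $\phi$ such that $v\coloneqq|u|_\phi$ is quartered. Lemmas~\ref{lem:sign} and~\ref{lem:jensen} give
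\begin{equation}\label{eq:chain}
 F(u)\geq F(v)\geq\sum_{n\in\Z}d_{|n|}|\widehat v(n)|^2+\bigl(\widetilde E(v)-\|v\|_p^2\bigr)\,,
\end{equation}
where $d_0=0$ and
\begin{align*}
 d_1&=(1-c)\lambda(1)+\frac{c(1-a)}2-\lambda(1/2)=(1-s)\lambda(1)-\lambda(1/2)\,,\\
 d_n&=(1-c)\lambda(n)-\lambda(n/2)\qquad\text{for }n\geq2\,.
\end{align*}
For $d_1$ we used $|\widehat v(1)|=|\widehat v(-1)|$, $1-a=a\lambda(1)$, and $c(2-a)=2s$. By \eqref{eq:firstvalues} we have $d_2=0$, and Lemma~\ref{lem:eigen} then shows that $d_n>0$ for $n\neq0,2$. The last term in \eqref{eq:chain} is nonnegative by Proposition~\ref{prop:half}. Hence $F(u)\geq0$.

Suppose that $F(u)=0$. Then $u$ has one sign by Lemma~\ref{lem:sign}, $v$ contains only the modes $0,\pm2$, and $\widetilde E(v)=\|v\|_p^2$. Thus $v(\theta)=w(2\theta)$, where $w$ is an affine function of $\omega$, and $w\in\mathcal M$ by \eqref{eq:doubling} and \eqref{eq:sobolev}. By \eqref{eq:poisson}, $w(\omega)=t(1-\zeta\cdot\omega)^{-a}$ with $t>0$ and $\zeta\in\D$. Since $w$ is affine, $w(\omega)+w(-\omega)$ is constant. But $(1-x)^{-a}+(1+x)^{-a}$ is strictly increasing in $|x|$, so $\zeta=0$. Therefore $v$ is constant and $u\in\mathcal M$.

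By \eqref{eq:F}, we have shown that $\mathcal E_s(f)>c$ for every $f\notin\mathcal M_s$.

\subsection{The best stability constant}
It remains to recall why $c_{\mathrm{BE}}(s)\leq c$; this is due to \cite[Proposition~2]{CFW}. Let $u_\epsilon\coloneqq1+\epsilon\cos2\theta$ with small $\epsilon>0$, and write
\[
 0<\langle u_\epsilon,P_z^{1-a}\rangle=I_0(z)+\epsilon I_2(z)\,.
\]
The function $I_2(z)=\langle\cos2\theta,P_z^{1-a}\rangle$ is smooth, bounded, and even on $\D$, and it vanishes at $0$. So $|I_2(z)|\leq C|z|^2$. The function $I_0(z)=\int P_z^{1-a}\dd\mu$ equals $1-a(1-a)|z|^2+O(|z|^3)$ near $0$, is less than $1$ for $z\neq0$ by Jensen's inequality, and tends to $0$ as $|z|\to1$. So $I_0(z)\leq1-\kappa|z|^2$ for some $\kappa>0$. Consequently, $B(u_\epsilon)=1$ for small $\epsilon$, and by \eqref{eq:firstvalues},
\[
 \frac{E(u_\epsilon)-\|u_\epsilon\|_p^2}{E(u_\epsilon)-B(u_\epsilon)}
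 =\frac{(\lambda(2)-(p-1))\,\epsilon^2/2+O(\epsilon^3)}{\lambda(2)\,\epsilon^2/2}
 \longrightarrow1-\frac{\lambda(1)}{\lambda(2)}=c
\]
as $\epsilon\downarrow0$. Hence $c_{\mathrm{BE}}(s)=c$, and Theorem~\ref{thm} is proved.\qed

\renewcommand{\baselinestretch}{1}\selectfont

\end{document}
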